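\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\ {\vrule height 6pt width 5pt depth 0pt}\medskip}

\begin{document}

\title{A short proof of the dynamical interpretation of cmc Twizzlers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perdomo proved that when the profile curve of a helicoidal surface with mean
curvature 1 rolls on a treadmill, the origin traces a heart-shaped curve. We
deduce this theorem from one observation: if every point of the profile curve
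is displaced by half of the unit normal of the surface, the displaced curve
lies on a sphere. The reason is that a diagonal entry of the Weingarten map
vanishes. We compute no fundamental form and no flux, and we never write down
the differential equation of the profile curve. We also show that the whole
heart-shaped curve is traced, and that each such curve comes from exactly one
complete surface, up to rotation.
\end{abstract}

\maketitle

\section{Introduction}

Figure \ref{fig} shows the plane curves that this paper is about.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1, declare function={
  ya(\r,\u)=\r*cos(\u)-0.5;
  xb(\r,\u)=\r*sin(\u)/sqrt(1+4*ya(\r,\u)*ya(\r,\u));
  yb(\r,\u)=ya(\r,\u)*sqrt(1+4*xb(\r,\u)*xb(\r,\u));}]
\draw[gray] (-1.6,0)--(1.6,0) (0,-2.1)--(0,1.2)
            (3.4,0)--(6.6,0) (5,-2.1)--(5,1.2);
\foreach \rad in {0.25,0.5,0.9,1.3}{
  \draw plot[domain=0:360,samples=121,variable=\t]
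        ({xb(\rad,\t)},{yb(\rad,\t)});
  \draw (5,-0.5) circle (\rad);}
\fill (0,-0.5) circle (1pt) (5,-0.5) circle (1pt);
\draw[->] (2,-0.5)--(3,-0.5) node[midway,above] {$\Psi$};
\end{tikzpicture}
\caption{Heart-shaped curves for $w=2$ and their images under the map of
Lemma \ref{hearts}}
\label{fig}
\end{figure}

In 1841, Delaunay \cite{De} obtained the surfaces of revolution with constant
mean curvature (cmc) from conics rolling on a line. In 1982, do Carmo and
Dajczer \cite{DD} described the cmc surfaces that are invariant under a screw
motion. In 2010, Perdomo \cite{P} found a rolling construction for this second
family. We recall it in complex notation.

Identify $\R^3$ with $\C\times\R$. We call the last coordinate the
\emph{height}, and we call a vector \emph{horizontal} if its height is zero.
Fix $w>0$. For a $C^2$ curve $\alpha:I\to\C$, parametrized by arc length on an
open interval, consider the immersion
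\begin{equation}\label{surface}
\phi(s,t)=\bigl(e^{-iwt}\alpha(s),\,t\bigr),\qquad (s,t)\in I\times\R ,
\end{equation}
with \emph{profile curve} $\alpha$. Put
\[
\xi=\xi_1+i\xi_2=\frac{\alpha}{\alpha'},\qquad\text{so that}\qquad
\xi_1=\ip{\alpha}{\alpha'},\quad \xi_2=\ip{\alpha}{i\alpha'},\quad
|\xi|=|\alpha| .
\]
When $\alpha$ rolls on a treadmill, the plane is moved at time $s$ by the rigid
motion $q\mapsto (q-\alpha(s))/\alpha'(s)$, which sends $\alpha(s)$ to $0$ and
the direction $\alpha'(s)$ to $1$. The path of the origin is the
\emph{TreadmillSled} of $\alpha$. It is the curve $-\xi$.

As in \cite{P}, the mean curvature $H=-\frac12\operatorname{tr}d\nu$ is taken
with respect to the unit normal
\begin{equation}\label{normal}
\nu=\frac{\bigl(ie^{-iwt}\alpha',\;w\xi_1\bigr)}{\sqrt{1+w^2\xi_1^2}} .
\end{equation}
By symmetry, $H$ depends only on $s$. We call $\phi$ a \emph{Twizzler} if
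$H=1$, and we call it \emph{complete} if $I=\R$. The \emph{heart-shaped curves}
are the level sets of
\[
h_w(x,y)=x^2+y^2+\frac{y}{\sqrt{1+w^2x^2}} .
\]
The following is the main theorem of \cite{P} (Theorem 1.3 of the 2010
preprint).

\begin{thm}[Perdomo]\label{main}
The TreadmillSled of the profile curve of a Twizzler lies in $-h_w^{-1}(M)$ for
some $M\ge-\frac14$. If the Twizzler is complete, the TreadmillSled is all of
$-h_w^{-1}(M)$. The value $M=-\frac14$ occurs, and it occurs exactly when the
surface lies on the cylinder of radius $\frac12$ about the axis.
\end{thm}

Several proofs are known. Perdomo computes both fundamental forms, derives a
nonlinear system for $(\xi_1,\xi_2)$, and verifies that $h_w$ is a first
integral. Halldorsson \cite[\S 6]{H} starts from the same system and changes
variables so that its orbits become circles. Kuhns and Palmer \cite{KP}, who
also allow anisotropic energies, integrate the equation where the surface is a
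graph. They then join the pieces with the help of unique continuation for the
Jacobi operator. Edelen \cite{E} and Palmer and Perdomo \cite{PP} apply the
first variation formula to the region between two helices, and identify $h_w$
with a flux of the kind introduced in \cite{KKS}.

We will instead recognize $h_w+\frac14$ as the squared length of a vector whose
derivative is perpendicular to it. Let
\[
p(s)=\phi(s,0),\qquad n(s)=\nu(s,0),\qquad c=p+\tfrac12\,n .
\]

\begin{prop}\label{key}
Every immersion of the form \eqref{surface} has the following properties.
\begin{enumerate}
\item[(a)] $|c|^2=h_w(\xi)+\frac14$ and $\bigl(|c|^2\bigr)'=2(1-H)\,\xi_1$.
\item[(b)] On an interval where $\xi_1=0$, the function $\xi_2$ is a nonzero
constant and $H=-1/(2\xi_2)$.
\end{enumerate}
\end{prop}

So for a Twizzler, $c$ stays on a sphere centered at the origin, and
$M+\frac14$ is the square of its radius. This already gives the first sentence
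of Theorem \ref{main}. To see that the whole level set is traced, we use
Halldorsson's idea of turning it into a circle.

\begin{lem}\label{hearts}
The formulas
\[
Y=\frac{y}{\sqrt{1+w^2x^2}},\qquad X=x\sqrt{1+w^2Y^2}
\]
define a diffeomorphism $\Psi(x,y)=(X,Y)$ of the plane, and
$h_w+\frac14=X^2+(Y+\frac12)^2$. Hence $h_w^{-1}(-\frac14)$ is the point
$(0,-\frac12)$, and $h_w^{-1}(M)$ is a smooth simple closed curve for each
$M>-\frac14$.
\end{lem}

The same two statements give the converse of Theorem \ref{main}, and the
correspondence between Twizzlers and pairs $(M,w)$ stated in \cite{P}. In
particular, every Twizzler extends to a complete one.

\begin{thm}\label{converse}
\begin{enumerate}
\item[(a)] If $h_w(\xi)$ is constant and $\xi$ is not, then $\phi$ is a
Twizzler.
\item[(b)] For each $M\ge-\frac14$ there is a complete Twizzler with
$h_w(\xi)=M$. Every Twizzler with the same $M$ and $w$ is a restriction of it,
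up to a rotation about the axis and a translation of $s$.
\end{enumerate}
\end{thm}

We also recover the two bounding radii given in \cite{P}. A \emph{fundamental
piece} is an arc of the profile curve whose TreadmillSled goes once around the
heart-shaped curve.

\begin{cor}\label{piece}
Consider a complete Twizzler with $M>-\frac14$, and let $R=\sqrt{M+1/4}$. The
distance from its points to the axis takes exactly the values in
$[\,|R-\frac12|,\,R+\frac12\,]$. A fundamental piece has length
\[
L=\frac12\int_0^{2\pi}\sqrt{1+w^2\bigl(R\cos u-\tfrac12\bigr)^2}\;du ,
\]
and $\alpha(s+L)=\lambda\,\alpha(s)$ for a constant $\lambda$ with
$|\lambda|=1$.
\end{cor}

The contribution of this paper is the proof of Proposition \ref{key}(a) by
means of the curve $c$, which we have not seen elsewhere. The derivative formula
itself is the pointwise form of the conservation laws of \cite{E,PP}, and
\cite{PP} already expresses the conserved quantity through $|p|^2$ and
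$\ip{p}{n}$. The first step of the proof is equivalent to the classical fact
that the helices of a helicoidal surface are conjugate to its lines of steepest
descent; see \cite{L} for a use of conjugate directions on such surfaces. The
surface $\phi+\frac12\nu$ is Bonnet's parallel surface, although we need none of
its properties. In the proof of Theorem \ref{converse}, the treatment of
cylindrical pieces follows \cite{E}, and the recovery of $\alpha$ from $\xi$
follows \cite{P,KP}. No result from these papers is assumed below.

\section{Proof of the results}

\noindent{\bf Proof of Proposition \ref{key}:}
The height of $\nu$ does not depend on $t$, so the tangent vector $\nu_t$ is
horizontal. Since $\phi_s$ is horizontal and $\phi_t$ is not, $\nu_t$ is a
multiple of $\phi_s$. Thus the matrix of $d\nu$ in the basis $\phi_s,\phi_t$ has
second diagonal entry $0$, and its first diagonal entry is the whole trace:
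\begin{equation}\label{trace}
\nu_s=-2H\,\phi_s+b\,\phi_t\qquad\text{for some function } b .
\end{equation}
At $t=0$ this says that $c'=(1-H)\,p'+\frac b2\,\phi_t$. Both $p=(\alpha,0)$
and $n$ are perpendicular to $\phi_t=(-iw\alpha,1)$, and $n$ is perpendicular to
$p'$. Therefore
\[
\ip{c}{c'}=(1-H)\ip{p}{p'}=(1-H)\,\xi_1 .
\]
By \eqref{normal}, $\ip{p}{n}=\xi_2/\sqrt{1+w^2\xi_1^2}$, so
$|c|^2=|p|^2+\ip{p}{n}+\frac14=h_w(\xi)+\frac14$. This proves (a).

If $\xi_1=0$ on an interval, then $|\xi_2|=|\alpha|$ is constant there, and it
is nonzero because $\alpha'\ne0$. Moreover $p=\xi_2\,n$, so $n'=p'/\xi_2$.
Comparing with \eqref{trace} gives (b).\eop

\noindent{\bf Proof of Lemma \ref{hearts}:}
Each of the maps $(x,y)\mapsto(x,Y)\mapsto(X,Y)$ multiplies one coordinate by a
smooth positive function of the other, so each is a diffeomorphism. Also,
\[
x^2+y^2=x^2+w^2x^2Y^2+Y^2=X^2+Y^2,
\]
and so $h_w=X^2+Y^2+Y$.\eop

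\noindent{\bf Proof of Theorem \ref{main}:}
Since $H=1$, Proposition \ref{key}(a) shows that $h_w(\xi)=|c|^2-\frac14$ is a
constant $M\ge-\frac14$.

If $M=-\frac14$, then $\xi=-\frac i2$ by Lemma \ref{hearts}, so
$|\alpha|=\frac12$. Conversely, if $|\alpha|$ is constant, then $\xi_1=0$, and
Proposition \ref{key}(b) gives $\xi=-\frac i2$ and $M=-\frac14$. This case
occurs: the curve $\alpha=\frac12e^{2is}$ has $\xi=-\frac i2$, and hence $H=1$.

Now let $R=\sqrt{M+1/4}>0$. By Lemma \ref{hearts} there is a $C^1$ function
$u(s)$ such that $(X,Y)=\Psi(\xi)$ is given by
\begin{equation}\label{angle}
X=R\sin u,\qquad Y=R\cos u-\tfrac12 .
\end{equation}
Put $m(u)=\sqrt{1+w^2(R\cos u-\frac12)^2}$, so that $X=m(u)\,\xi_1$.
Differentiating $|\alpha|^2+Y=M$ gives
\[
2\xi_1=-Y'=Xu'=m(u)\,u'\,\xi_1 .
\]
The function $\xi_1$ vanishes on no interval, for otherwise Proposition
\ref{key}(b) would give $M=-\frac14$. By continuity,
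\begin{equation}\label{speed}
u'=\frac{2}{m(u)}\qquad\text{on all of } I .
\end{equation}
Since $m$ is bounded, $u'$ is bounded below by a positive constant. If $I=\R$,
then $u$ takes every real value, and $\xi$ traces all of $h_w^{-1}(M)$.\eop

\noindent{\bf Proof of Theorem \ref{converse}:}
(a) Suppose that the open set $\{H\ne1\}$ has a component $J$. By Proposition
\ref{key}(a), $\xi_1=0$ on $J$. By part (b) of the proposition, $\xi$ and $H$
are constant on $J$. Then $H\neq1$ on the closure of $J$ in $I$, so $J=I$. This
is impossible, because $\xi$ is not constant.

(b) If $M=-\frac14$, the equation $\xi=-\frac i2$ reads $\alpha'=2i\alpha$, and
the claim is clear. Let $M>-\frac14$. Define $u:\R\to\R$ as the inverse of
$u\mapsto\frac12\int_0^u m$, so that \eqref{speed} holds. Define $X,Y$ by
\eqref{angle}, and let $\xi=\Psi^{-1}(X,Y)$. Then $\xi_1$ has isolated zeros,
$Y'=-2\xi_1$, and $|\xi|^2=M-Y$. Hence
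\[
\xi_1\xi_1'+\xi_2\xi_2'=\xi_1 .
\]
Write $\xi_2=YW$ with $W=\sqrt{1+w^2\xi_1^2}$. Differentiating, we get
$\xi_2'=-k\xi_1$, where $k=2W-w^2Y\xi_1'/W$ is smooth. The displayed identity
now gives $\xi_1'=1+k\xi_2$ wherever $\xi_1\ne0$, and so everywhere. In other
words, $\xi'+ik\xi=1$. Choose $\theta$ with $\theta'=k$ and set
$\alpha=\xi e^{i\theta}$. Then $\alpha'=e^{i\theta}$, so $\alpha$ has unit speed
and $\alpha/\alpha'=\xi$. By (a), $\alpha$ is the profile curve of a complete
Twizzler.

Let $\beta$ be the profile curve of another Twizzler with the same $M$ and $w$.
By \eqref{speed}, after a translation of $s$ it has the same function $u$ on its
domain, and hence the same $\xi$. Differentiating $\alpha=\xi\alpha'$ and
$\beta=\xi\beta'$ gives
\[
\xi\,\frac{\alpha''}{\alpha'}=1-\xi'=\xi\,\frac{\beta''}{\beta'} .
\]
The zeros of $\xi$ are isolated, so $\beta'/\alpha'$ is a constant $\lambda$ of
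modulus $1$. Thus $\beta=\xi\beta'=\lambda\alpha$.\eop

\noindent{\bf Proof of Corollary \ref{piece}:}
By \eqref{angle}, $|\alpha|^2=M-Y=R^2+\frac14-R\cos u$, which gives the range of
$|\alpha|$. By \eqref{speed}, $u$ increases by $2\pi$ exactly when $s$ increases
by $L$. The curves $\alpha(s)$ and $\beta(s)=\alpha(s+L)$ therefore have the
same $\xi$, and the last step of the previous proof gives
$\beta=\lambda\alpha$.\eop

\end{document}
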